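\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\PP{\mathbf P}
\def\OO{\mathcal O}
\def\H{\mathcal H}
\def\G{\mathcal G}
\def\E{\mathcal E}
\def\L{\mathcal L}
\def\cA{\mathcal A}
\def\cV{\mathcal V}
\def\mm{\overline{\mathcal M}}
\def\hh{\overline{\mathcal H}}
\def\Sym{\operatorname{Sym}}
\def\ord{\operatorname{ord}}

\begin{document}
\title{Hurwitz spaces of general type in small genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the Hurwitz space $\H_{g,k}$ is of general type for all $g\geq 16$ and $\frac{g+2}{2}\leq k\leq g$, with the exception of $\H_{16,9}$ and the possible exception of $\H_{18,10}$. We also find new Hurwitz spaces of general type in genus $13$, $14$ and $15$, and prove that $\H_{14,9}$ and $\H_{16,9}$ have non-negative Kodaira dimension.
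\end{abstract}
\maketitle

A moduli space which dominates $\mm_g$ can be of general type in genera where $\mm_g$ is still uniruled. We study this phenomenon for the Hurwitz space $\H_{g,k}$ of simply branched degree $k$ covers of $\PP^1$ by complex curves of genus $g$, with unordered branch points. Kodaira dimension always refers to a smooth projective model.

When $\frac{g+2}{2}\leq k\leq g$, the map $\sigma\colon\H_{g,k}\to\mm_g$ is dominant and its general fibre is of general type. Thus $\H_{g,k}$ is of general type as soon as $\mm_g$ is. This holds for $g\geq22$ by \cite{HM}, \cite{EH}, \cite{FJP2}, and for $g=19,20$ by the recent paper \cite{F5}, which also contains a virtual calculation for $g=21$. The spaces $\H_{g,g}$ are of general type for $g\geq12$ by \cite{FV1}. On the other hand, $\H_{13,9}$, $\H_{15,9}$ and $\mm_{16}$ are uniruled, see \cite{ST}, \cite{BV}, \cite{FV2}. For covers with ordered branch points we refer to \cite{FM}.

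The work closest to ours is that of Farkas \cite{F4}. He showed that, after adding a boundary divisor $E$, the canonical class of the space of admissible covers $\hh_{g,k}$ is effective for $(g,k)=(14,9),(16,9)$ and big for $(17,11),(19,13)$. He expected that $E=0$ and that all four spaces are of general type, and he left open the adjunction conditions imposed by the singularities. We deal with both the boundary and the singularities, in a much larger range.

\begin{theorem}\label{main1}
Let $\frac{g+2}{2}\leq k\leq g$. Then $\H_{g,k}$ is of general type in each of the following cases:
\begin{enumerate}
\item $g\geq16$ and $(g,k)\neq(16,9),(18,10)$;
\item $k\geq12$ and $(g,k)\neq(14,12)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
The spaces $\H_{14,9}$ and $\H_{16,9}$ have non-negative Kodaira dimension. The space $\H_{16,9}$ is not of general type.
\end{theorem}

In particular, one can take $E=0$ in all four cases of \cite{F4}. Theorem \ref{main1} contains $34$ pairs not covered by the results quoted above, of which $25$ have $g\leq18$. It is sharp in genus $16$ and $17$. We do not settle the pairs $(18,10)$ and $(14,12)$, nor those with $13\leq g\leq15$ and $k=10,11$. We also do not determine the exact Kodaira dimensions in Theorem \ref{main2}, whose last assertion is a short consequence of a construction of Farkas and Verra \cite{FV2}.

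In Section 1 we reduce the extension of pluricanonical forms to estimates along a short list of boundary divisors. In Section 2 we produce forms from invariants of the Hilbert and Chow points of the residual series $|K_C\otimes A^\vee|$ of the pencil $A$, following the method of Cornalba and Harris \cite{CH}. The quadric divisors of \cite{FR} and \cite{F4} are instances of this construction. Theorem \ref{main2} uses the divisors of \cite{F4}.

\section{Pluricanonical forms on Hurwitz spaces}

From now on $9\leq k\leq g-1$ and $g\leq2k-2$. We put
$$b=2g+2k-2,\qquad N=g-k+1,\qquad d=2g-2-k.$$
For a general $[C,A]\in\H:=\H_{g,k}$, the bundle $L=K_C\otimes A^\vee$ is base point free of degree $d$, with $h^0(L)=N$.

\subsection{Orders along the boundary of $\hh_{g,k}$.}
The stack $\overline H$ of twisted admissible covers with ordered branch points is smooth, and log \'etale over $\mm_{0,b}$, see \cite{ACV}. Its log canonical bundle $K^{\log}$ is therefore pulled back from $\mm_{0,b}$.

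The general point of an irreducible boundary divisor $\Delta$ is a cover of a union $P_1\cup P_2$ of two lines, the \emph{sides} of $\Delta$. A component $C$ of the source having degree at least $2$ is called a \emph{tail}. We regard the cover on $C$ as a function $f$, whose polar divisor $\Phi=\sum\nu_ax_a$ is the fibre over the node. Let $\ell'(C)$ be the number of multiple poles. The tail is \emph{polynomial} if it is rational and has only one pole. We call $\Delta$ \emph{primitive} if it has one tail on each side, and \emph{special} if moreover both tails satisfy
\begin{equation}\label{special}
3\leq\deg\Phi\leq g(C)+\max\{1,\ell'(C)\}.
\end{equation}
Note that (\ref{special}) forces $g(C)\geq2$.

If one side carries just two branch points, then $\Delta$ is of type $D_2$, of type $D_3$, or \emph{nodal}, according as the two transpositions are disjoint, do not commute, or coincide. A nodal divisor is of type $D_0$ if the resulting node is non-separating, and of type $D_{\rm bp}$ if it cuts off a sheet of degree one.

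\begin{lemma}\label{general}
For a tail at the general point of $\Delta$, either $h^0(\Phi)=2$, or $\Phi$ is non-special. If $\Phi$ is non-special, then $(C,x_a)$ is a general pointed curve. In particular $h^0(D)=1$ whenever $0\leq D\lneq\Phi$ and $\deg D\leq g(C)$.
\end{lemma}
\begin{proof}
The space of triples $(C,x_a,f)$ is smooth. The first order deformations of $(C,x_a)$ along which $f$ extends form the annihilator of $df\cdot H^0(K_C-\Phi)$. This gives the second claim. At a general triple, every $f'\in H^0(\Phi)$ extends wherever $f$ does, so multiplication by $df'/df$ preserves $H^0(K_C-\Phi)$. If this space is non-zero, then $df'/df$ is constant and $h^0(\Phi)=2$.
\end{proof}

Let $\eta$ be a regular $m$-canonical form on $\H$. We normalize orders along $\Delta$ by $\ord t=1$, where $t$ smooths the node of the target, and we define $w(\Delta):=\frac1m\ord_\Delta\eta$, viewing $\eta$ as a section of $mK^{\log}$. After multiplying by the Haar form of $PGL_2$, we can write $\eta=\phi\,(dz_1\wedge\dots\wedge dz_b)^m$ in terms of the branch points. If the $i$ branch points on either side collide, then
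\begin{equation}\label{phi}
w(\Delta)+1=i+\tfrac1m\ord_\Delta\phi .
\end{equation}
Let $\G$ be the smooth stack of covers with smooth source and arbitrary ramification. Local equations of $D_2$ and $D_3$ on $\G$ are $t$ and $t^{2/3}$. Hence $\eta$ is regular on $\G$ exactly when $w(D_2)\geq1$ and $w(D_3)\geq\frac23$.

\begin{lemma}\label{product}
Assume that $\eta$ is regular on $\G$. Let $C_1,\dots,C_c$ be the tails on one side of $\Delta$, and let $\Delta_j$ be the divisor along which only the branch points of $C_j$ collide. Then
$$w(\Delta)+1\geq\sum_j\bigl(w(\Delta_j)+1\bigr),$$
where $w(\Delta_j):=0$ if $C_j$ has a single branch point.
\end{lemma}
\begin{proof}
Over a disc containing the colliding points the cover is a disjoint union, and its pieces deform independently. Give the branch points of $C_j$ their own centre and their own scale $t_j$. Collisions between different groups are of type $D_2$, so after extracting roots of the $t_j$ the function $\phi$ is holomorphic for $\prod t_j\neq0$. It is thus divisible by $\prod t_j^{\ord_{\Delta_j}\phi}$, and we apply (\ref{phi}).
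\end{proof}

Suppose now that $C$ is the only tail on its side, that it has at least three branch points, and that $\deg\Phi\geq g(C)+2$. By Lemma \ref{general}, a general element of $H^0(\Phi-x_a)$ has polar divisor $\Phi-x_a$. When the leading coefficient $c_a$ of $f$ at $x_a$ tends to zero, we reach a second boundary divisor $\Delta_a$. If $\nu_a=1$, it is nodal, with parameter $t\sim c_a^{1/2}$. If $\nu_a\geq2$, one branch point goes to infinity like $c_a^{1-\nu_a}$, and $\Delta_a$ has the tail $(C,\Phi-x_a)$, with $t\sim c_a^{\nu_a-1}$.

\begin{lemma}\label{linear}
In this situation, if $\eta$ is regular on $\G$ and $w=w(\Delta)$, then
$$w\geq\deg\Phi-g(C)-\ell'(C)+\sum_{\nu_a\geq2}(\nu_a-1)\bigl(w(\Delta_a)-w\bigr)+\sum_{\nu_a=1}\Bigl(\frac{w(\Delta_a)}2-1\Bigr).$$
\end{lemma}
\begin{proof}
Fix a general cover of the other side. The leading term of $\eta$ along $\Delta$ is an $m$-canonical form on the space of triples $(C,x_a,f\bmod\mathbb C)$, of weight $mw$ under scaling of $f$. On a general fibre $H^0(\Phi)/\mathbb C$ over the moduli stack of pointed curves, write it as $F$ times the $m$-th power of a linear volume form. (If $(C,x_a)$ has infinitely many automorphisms, we first multiply by a Haar form.) Then $F$ is a non-zero homogeneous algebraic function of degree $m(w-\deg\Phi+g(C))$.

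Since $\eta$ is regular on $\G$, the function $F$ has no poles off the hyperplanes $c_a=0$. Along $c_a=0$ its order is at least $m\bigl((\nu_a-1)(w(\Delta_a)-w)-1\bigr)$ if $\nu_a\geq2$, and at least $m(w(\Delta_a)/2-1)$ if $\nu_a=1$. Comparing the degree of the norm of $F$ with its divisor gives the inequality.
\end{proof}

\subsection{The adjunction conditions.}

\begin{theorem}\label{extension}
Suppose that $\eta$ is regular on $\G$, that $w\geq2$ along $D_0$ and $D_{\rm bp}$, and that $w\geq1$ along all special divisors. Then $\eta$ is regular on every smooth projective model of $\H$.
\end{theorem}
\begin{proof}
\emph{Step 1: $w\geq1$ along every boundary divisor not of type $D_3$.}
Suppose first that one side has a single tail, of degree $2$ and with $i\geq3$ branch points. Any two of these points collide along $D_0$. So $\phi$ is bounded, and $w\geq i-1\geq2$.

Among the primitive divisors with at least three branch points on each side, choose $\Delta$ with $w=w(\Delta)$ minimal, and assume $w<1$. Then $\Delta$ is not special, so one of its tails has $\deg\Phi\geq g(C)+1+\max\{1,\ell'(C)\}$. We apply Lemma \ref{linear}.

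If $\nu_a\geq2$, then $\Delta_a$ is primitive, so $w(\Delta_a)\geq w$ unless it is of type $D_3$. In that case $f$ is a quartic polynomial and the lemma gives $w\geq\frac54$. If $\nu_a=1$, then $\Delta_a$ is of type $D_0$ or $D_{\rm bp}$, unless $x_a$ is the only common point of the two tails. In that case all poles are simple, Lemma \ref{product} gives $w(\Delta_a)\geq2w+1$, and Lemma \ref{linear} gives the absurd inequality $w\geq w+\frac32$. In all remaining cases the lemma gives $w\geq1$, again a contradiction.

If $\Delta$ has one tail on one side and several on the other, we apply Lemma \ref{product} to the latter. The $\Delta_j$ are primitive, so $w(\Delta)\geq1$. A second application of that lemma covers all other divisors.

Lemma \ref{product} now also gives $w\geq2$ along every nodal divisor. Furthermore, $w\geq2$ if one side has a single tail, which is not polynomial and has three branch points. Indeed, such a tail either has degree $2$, or is rational with $\Phi=2x+x'$, and then Lemma \ref{linear} reads $w\geq2+(2-w)$.

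\smallskip
\emph{Step 2: a bound of Reid--Tai type} (compare \cite{HM}).
Let $v$ be a divisorial valuation, with strictly henselian local ring $O$. Over a cyclic extension of $O$ we obtain an admissible cover. The Galois group $\langle\zeta\rangle$ acts on its central fibre, and in particular on the target $P$. For a node $e$ of $P$, let $t_e>0$ be the value of $v$ on its smoothing parameter, and let $w_e$ be the value of $w$ on the corresponding divisor. Then
\begin{equation}\label{RT}
1+\frac{v(\eta)}m\ \geq\ \sum_ew_et_e+\operatorname{age}(\zeta),
\end{equation}
where the age is taken on the log cotangent space $H^0(\omega_P^2(z_1+\dots+z_b))$ of $\mm_{0,b}$. Indeed, the log cotangent bundle has a basis of eigenvectors, and an eigenvector with exponent $\epsilon\in[0,1)$ pulls back to a logarithmic form of valuation at least $\epsilon$. We may therefore assume that the right side of (\ref{RT}) is less than $1$.

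Suppose $\zeta$ preserves a component of $P$ and acts on it with order $n>1$. Let $c$ be the number of its two fixed points which are neither nodes nor branch points. Let $\nu$ be the number of branch points whose retraction to this component is not fixed. The component and the subtrees permuted around it contribute at least
\begin{equation}\label{age}
\frac{n-1}{2n}(\nu-2c)
\end{equation}
to the age. To see this, note that the quadratic differentials with simple poles at both fixed points and at $\nu'$ moved points have age $\frac{n-1}{2n}\nu'$, and that forbidding a pole at a fixed point costs at most $\frac{n-1}n$. A moved subtree with $i'$ branch points adds $i'-2$ dimensions and its node adds one more, and these spaces are permuted in cycles of length $n$. For $c=0$ we have $\nu\geq n$, so (\ref{age}) is at least $\frac{n-1}2$.

\smallskip
\emph{Step 3: conclusion.}
If $\zeta$ exchanged the two sides of a node, its age would be at least $\frac12(\frac b2-2)>1$. So it preserves a component $P_0$ with at most $b/2$ branch points beyond each of its nodes. If it acted non-trivially on $P_0$, then (\ref{age}) would force $c=0$ and $n=\nu=2$, contributing $\frac12$. One fixed point would be a node $e$ with at least $\frac b2-1$ branch points beyond it. The next component would either contribute another $\frac12$, or be fixed pointwise, in which case $w_et_e\geq\frac12$. Hence $\zeta$ fixes $P_0$ pointwise.

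Let $e$ be a node on $P_0$ with $i$ branch points beyond it, and let $n$ be the order of $\zeta$ on the next component. Then $t_e\geq1/n$. If $w_e\geq1$, then (\ref{RT}) and (\ref{age}) leave only the possibility that $n=i\leq3$ and the $i$ points are permuted cyclically. Even this is excluded when $w_e\geq2$. By Step 1, we conclude that $i\leq3$ and that all tails beyond $e$ are polynomial. Moreover $w_et_e\geq\frac13$, so $P_0$ has at most two nodes.

The cover of $P_0$ is thus a smooth connected curve of genus $g$. On it, $\zeta$ fixes at least $b-6>2g+2$ ramification points, so it acts trivially. The family therefore descends to a morphism $\operatorname{Spec}O\to\G$, and $v(\eta)\geq0$.
\end{proof}

\subsection{The canonical class.}
Fix a prime divisor of $\overline H$ and work over a finite extension of its local ring. A \emph{model} is a nodal extension $\pi\colon\mathcal X\to B$ of the generic curve, together with a line bundle $\cA$ extending $A$. We put $\L=\omega_\pi\otimes\cA^{-1}$, $\cV=\pi_*\cA$ and $\E=\pi_*\L$.

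Determinants and Deligne pairings are lattices in lines that do not depend on the model. We write them additively: $\mathsf a=\mathsf b+c$ means that a generator of $\mathsf b$ has order $c$ in $\mathsf a$. Let $\delta$ be the total thickness of the nodes, and set
$$\mathsf d_n=\det R\pi_*\L^n,\quad\mathsf v=\det\cV,\quad\mathsf e=\mathsf d_1-\mathsf v,\quad\theta=-\mathsf e-\tfrac N2\mathsf v,\quad\beta=\cA^2-k\mathsf v.$$
By duality $\mathsf e\leq\det\E$. The resultant trivializes $\beta$ over $\H$. We use throughout the formulas $\omega_\pi^2=12\lambda-\delta$ and $\mathsf d_n=\lambda+\frac n2\L\cdot(n\L-\omega_\pi)$.

\begin{proposition}\label{canonical}
One has $K_\H\cong14\lambda+2\theta$. At each divisor which meets $\H$, is special, or is of type $D_0,D_2,D_3$ or $D_{\rm bp}$, there is a \emph{standard model}, with the following properties.
\begin{enumerate}
\item The number $\delta$ is that of the stable model, $\L$ is nef on the central fibre, and $R^1\pi_*\L^n=0$ for $n\geq2$ provided $N\geq4$.
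\item Let $0<p\leq2$ and $pk-N\geq4p$. If $\eta$ lies in $m(14\lambda-2\delta+2\theta-p\beta)$ for all standard models, then it satisfies the hypotheses of Theorem \ref{extension}.
\end{enumerate}
\end{proposition}
\begin{proof}
Start with the admissible cover $f\colon\mathcal X\to P$, with ramification divisor $R$ and with $i$ branch points on $P_2$. Let $\cA$ be the pull-back of $\OO(1)$ from the contraction of $P_2$, so that $\mathsf v=\cA^2=0$. Put $h=\cA\cdot R=\cA\cdot\omega_\pi=2\lambda+2\theta$. By (\ref{phi}) we have $K^{\log}=-2h+i-1$. From $\omega_\pi=f^*\omega_{P/B}+R$ and $R\cdot(\omega_\pi+R)=0$ we get $\omega_\pi^2=-k+\frac32(i-2h)$. Hence
\begin{equation}\label{Klog}
K^{\log}=14\lambda-\delta+2\theta+k-1-\tfrac i2 .
\end{equation}
The same computation identifies $K_\H$, and over $\H$ we use the universal cover as model. For any model along $\Delta$, the hypothesis in (2) gives
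$$w(\Delta)\geq W:=K^{\log}-(14\lambda-2\delta+2\theta-p\beta).$$
For $D_0,D_2,D_3$ we use the stable model, to which $\cA$ descends. Then (\ref{Klog}) gives $W=2,1,\frac23$ respectively.

Let $\Delta$ be primitive. Its tails $C_1,C_2$, of genera $g_1,g_2$, meet at $\ell$ points $x_e$ with ramification indices $\mu_e$. Put
$$a=\deg\Phi_2-|\mu|,\qquad y=g_2-a-\tfrac12(|\mu|-\ell).$$
Twist $\cA$ by the $a$ sheets of degree one over $P_1$, and contract all sheets of degree one. We obtain a model $\cA_0$ with $\cA_0^2=a$, $\delta=\sum1/\mu_e$ and $K^{\log}=14\lambda-\delta+2\theta-y$.

Next take $\cA=\cA_0(-Y)$, where $Y$ is the vertical divisor of a monotone piecewise linear function on the dual graph, with integral slopes of size at most $\mu_e$, equal to $0$ on $C_1$ and to $u$ on $C_2$. Write $J=-Y^2$ and $u_+=\max\{u,0\}$. Then $\mathsf v=-u_+$ and $\cA^2=a(1-2u)-J$, while $2\mathsf d_1$ increases by $u(2y+|\mu|-2)-J$. Therefore
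\begin{equation}\label{W}
W=\delta+(2u-1)(y-pa)+(|\mu|-2)u+(2+pk-N)u_+-(1+p)J .
\end{equation}
For $D_{\rm bp}$ we take $u=-1$ and then contract the rational tail $C_2$. The contraction lowers $W$ by $2$, leaving $W=2+2p$. All central fibres so far are irreducible, so (1) is clear for them. It remains to treat the special divisors.

\emph{The exceptional case} is $\mu=(1)$ with, say, $\deg\Phi_2=g_2+1$. We take $u=-1$ and find $W=1+p(3g_2-1)\geq1$. The degrees of $\L$ on $C_1$ and $C_2$ are $g_1+N-3$ and $g_2$, which implies (1).

\emph{The midpoint model} is used in all other cases. Here $u=\frac12$. The slope is $\mu_e/2$ if $\mu_e$ is even. If $\mu_e$ is odd, it is $\lfloor\mu_e/2\rfloor$ on the first half of the edge and $\lceil\mu_e/2\rceil$ on the second, which creates a rational bridge on which $\L$ has degree $1$. With $o_e\in\{0,1\}$ the parity of $\mu_e$, we have $J=\sum(\mu_e^2+o_e)/4\mu_e$, so
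$$W=\frac{pk-N}2+\sum_e\frac{(1-p)\mu_e^2+4-(1+p)o_e}{4\mu_e}.$$
If $p\leq1$, each summand is at least $1-p$, so $W\geq1+p$. If $p\geq1$, then $|\mu|\leq k$ gives
\begin{equation}\label{Wbound}
W\geq\tfrac14(k-N)+\tfrac14(pk-N)\geq1.
\end{equation}

In this model $\cA|_{C_j}=\OO(\lceil\Phi_j/2\rceil)$ and $\L|_{C_j}=K_{C_j}-G_j$, where $G_j=\lceil\Phi_j/2\rceil-\sum x_e$. Put $r_j=g_j-\deg G_j$. Then $r_j\geq1$ by (\ref{special}), so $\L$ is nef. Also $r_1+r_2=N+\ell_{\rm ev}$, where $\ell_{\rm ev}$ counts the even $\mu_e$.

Suppose $r_1\geq r_2$, $N\geq4$ and $n\geq2$. A section of $\omega\otimes\L^{-n}$ on the central fibre vanishes on the bridges. It then vanishes on $C_1$, where it lies in a bundle of degree at most $2+\ell_{\rm ev}-2r_1<0$. It can be non-zero on $C_2$ only if $r_2=1$ and $2G_2\sim K_{C_2}$. If $\mu\neq(1)$, then $r_2=1$ forces $\deg\Phi_2>g_2$, so the points of $G_2$ are general by Lemma \ref{general}. If $\mu=(1)$, then $h^0(G_2)=1$, and the class of $G_2$ varies as the node moves on $P_2$. In both cases $2G_2\not\sim K_{C_2}$, which proves (1).
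\end{proof}

\section{Effective divisors on Hurwitz spaces when $13\leq g\leq21$}

We use that $(7-\epsilon_g)\lambda-\delta$ is an effective $\mathbb Q$-class on $\mm_g$ for the following values:
$$\begin{array}{c|ccccccc}
g&13&14&15&16&17&18&21\\ \hline
\epsilon_g&184/749&1/5&1/4&19/42&1/3&13/45&180/377
\end{array}$$
For $g=14,15,17,18$ these are the Brill--Noether and Petri divisors of \cite{EH}. For $g=13,16,21$ they are the divisors of slope $\frac{5059}{749}$, $\frac{550}{84}$ and $\frac{2459}{377}$ from \cite{FJP1}, \cite[Theorem 5]{F5} and \cite{F3}. In each case $\delta_0$ has the smallest boundary coefficient, by \cite{FP}. We also use the Maximal Rank Theorem \cite{La}: for general $[C,A]$ with $N\geq4$, the maps $\Sym^nH^0(L)\to H^0(L^n)$ have maximal rank.

\subsection{Hilbert and Chow points of the residual series.}
Riemann--Roch gives, in every model,
\begin{align*}
\Lambda_\infty&:=\L^2-\tfrac{2d}N\mathsf e=8\lambda-\delta-\beta+\tfrac{2(k-4)}N\theta,\\
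\Lambda_n&:=\mathsf d_n-\tfrac{n(nd+1-g)}N\mathsf e=\tbinom n2\Lambda_\infty-(n-1)\lambda-\tfrac{2n}N\theta .
\end{align*}
Put $\tau_\infty=\frac{2(k-4)}N-1$. For $n\geq2$ and rational $\xi\geq0$, put
$$\varepsilon=\tbinom{n-1}2+\xi,\qquad\tau=\Bigl(\tbinom n2+\xi\Bigr)\tau_\infty-\tfrac{2n}N .$$

\begin{proposition}\label{criterion}
The space $\H$ is of general type if its general point satisfies one of the following conditions.
\begin{enumerate}
\item The Chow point of $(C,L)$ is semistable and $\epsilon_g\tau_\infty>1$.
\item $N\geq4$, the pair consisting of the $n$-th Hilbert point and the Chow point is semistable for the linearization $(1,\xi)$, and $\epsilon_g\tau>\varepsilon$.
\end{enumerate}
\end{proposition}
\begin{proof}
We treat (2), the proof of (1) being the same. In a standard model the Pl\"ucker coordinates of $\Sym^n\E\to\pi_*\L^n$ lie in $\mathsf d_n$. The resultant of two sections in $\E$ lies in the Deligne pairing $\L^2$, because $\L$ is nef. Since $\mathsf e\leq\det\E$, an $SL_N$-invariant gives a section of a multiple of $\Lambda_n+\xi\Lambda_\infty$ which is regular in all standard models. By semistability we can choose it non-zero.

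Let $c=\binom n2+\xi$ and $p=2c/(c+\tau)$. Then $0<p<2$, $pk-N\geq4p$, and
$$14\lambda-2\delta+2\theta-p\beta=\tfrac pc(\Lambda_n+\xi\Lambda_\infty)+(2-p)\bigl((7-\epsilon_g)\lambda-\delta\bigr)+\tfrac pc(\epsilon_g\tau-\varepsilon)\lambda .$$
By Proposition \ref{canonical} and Theorem \ref{extension}, some pluricanonical system of a smooth model of $\H$ contains the pull-back of a large multiple of the big class $\lambda$. A very general fibre of the Iitaka fibration thus lies in a fibre of $\sigma$. It is birational to a proper subvariety of a simple Jacobian and has Kodaira dimension zero, so by Ueno's theorem it is a point.
\end{proof}

To test semistability, choose a basis $x_1,\dots,x_N$ of $H^0(L)$ with weights $\alpha_1\geq\dots\geq\alpha_N$ of sum zero. The weight of a form is the least weight of its monomials. Let $I$ be the space of forms of degree $n$ vanishing on $C$, and let $v_1\geq\dots\geq v_M$ be the weights of its induced filtration. The Hilbert--Mumford criterion in (2) reads
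\begin{equation}\label{HM}
v_1+\dots+v_M\leq\xi\,e(\alpha),
\end{equation}
where $e(\alpha)$ is the Chow weight, that is, the number $\L^2$ on the degeneration defined by $\alpha$.

If $x_1,\dots,x_i$ generate a subsheaf of $L$ of degree at least $d_i$, the standard estimate (see \cite{Mu}, \cite{X}) is
\begin{equation}\label{chow}
e(\alpha)\geq\sum_{i<N}X_i(\alpha_i-\alpha_{i+1}),\qquad X_i=d_i+d_{i+1}-\tfrac{2di}N .
\end{equation}
By \cite[Theorem 0.1]{F2}, a general linear series on a general curve has no secant divisors of negative expected dimension. So we can take $d_1=0$ and $d_i=d-\lfloor i(N-i)/(i-1)\rfloor$ for $i\geq2$. This gives
$$X_1\geq0,\qquad X_i\geq\bigl(1-\tfrac iN\bigr)q\quad(i\geq2),\qquad q:=2g-\tfrac32(N+3)>0.$$
Consequently the Chow point is semistable, and $e(\alpha)\geq q\alpha_2$. Part (1) of Proposition \ref{criterion} now applies for $(g,k)=(13,12)$, for $14\leq g\leq16$ with $k\geq13$, for $g=17$ with $k\geq14$, and for $g=18,21$ with $k\geq15$.

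If $n$ is the least degree of a hypersurface containing $C$, then no non-zero element of $I$ is divisible by $x_1$. Thus $v_1\leq n\alpha_2$, and (\ref{HM}) holds for $\xi\geq nM/q$. This settles the following cases, in each of which $\varepsilon/\tau<\epsilon_g$.
{\small
$$\begin{array}{c|ccccccc}
(g,k)&(15,12)&(16,12)&(17,13)&(18,14)&(17,11)&(18,12)&(21,14)\\ \hline
n,\ M&6,\ 2&4,\ 13&4,\ 10&4,\ 7&2,\ 2&2,\ 1&2,\ 4\\
\xi&1&3&2&2&4/19&1/7&1/3\\
\varepsilon/\tau&11/45&30/91&25/96&25/112&28/85&7/44&2/9
\end{array}$$}

Eight pairs remain. We write $[ij]=\alpha_i+\alpha_j$, and similarly $[ijl]$. By (\ref{chow}), a bound $\sum v_a\leq\sum c_i\alpha_i$ with $\sum c_i=nM$ implies (\ref{HM}) as soon as
\begin{equation}\label{count}
c_1+\dots+c_i-inM/N\leq\xi X_i\qquad\text{for all }i<N.
\end{equation}

\subsection{The Hurwitz spaces $\H_{16,11}$, $\H_{17,12}$, $\H_{18,13}$ and $\H_{21,13}$.}
In these cases the projections of $C$ to $\PP^r$ with $r\geq3$ are birational, since $C$ covers no irrational curve and has gonality greater than $d/3$.

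In the first three cases $C\subseteq\PP^5$ lies on no quadric. We take $n=3$, so that $M=14,12,10$ respectively. Since $I$ injects modulo $x_1$, counting monomials in the other variables gives
$$v_1\leq[222],\qquad v_2\leq[223],\qquad v_5\leq[224],\qquad v_{11}\leq[225].$$
A projection of $C$ to $\PP^3$ has degree greater than $9$, so it lies on at most one cubic. By Castelnuovo's bound, a projection to $\PP^4$ imposes at least $15+10$ conditions on cubics, so it lies on at most ten. By the base point free pencil trick, $\dim I\cap(x_1,x_2)\leq h^0(L(D))-6\leq8$, where $D$ is the base divisor of $\langle x_1,x_2\rangle$. Hence
$$v_2\leq[115],\qquad v_{11}\leq[116],\qquad v_9\leq[333].$$

We bound $v_1+\dots+v_{10}$ by $[222]+[223]+2[115]+4[224]+2[333]$. For $g=16$ we add $[225]+3[116]$. For $g=17$ we add $2[116]$ and replace $[223]$ by $\frac12([223]+[115])$. The resulting values of $(c_i)$ satisfy (\ref{count}):
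{\small
$$\begin{array}{c|c|c|c|c}
(g,k)&(c_i)&(3X_i)&\xi&\varepsilon/\tau\\ \hline
(16,11)&10,15,7,4,3,3&14,40,39,29,16&6/7&13/29\\
(17,12)&9,12,\frac{13}2,4,\frac52,2&16,44,42,31,17&8/11&57/172\\
(18,13)&4,13,7,4,2,0&18,48,45,33,18&1&2/7
\end{array}$$}
In each row $\varepsilon/\tau<\epsilon_g$.

For $(21,13)$ we have $n=2$, $M=11$ and $(X_i)=(7,19,21,19,16,13,9,5)$. As before, $v_1\leq[22]$ and $v_2\leq[23]$. By Castelnuovo's bound, projections of $C$ to $\PP^5$ and $\PP^6$ lie on at most $6$ and $10$ quadrics, so $v_7\leq[17]$ and $v_{11}\leq[18]$. Thus $\sum v_a\leq[22]+5[23]+4[17]+[18]$, and (\ref{count}) holds with $\xi=\frac12$. Here $\varepsilon/\tau=\frac9{19}<\epsilon_{21}$.

\subsection{The Hurwitz space $\H_{16,10}$.}
Attaching a secant line to $C\subseteq\PP^{N-1}$ preserves $H^0(L)$, $H^1(L)$ and the injectivity of the Petri map. If that map is injective, the union is therefore a limit of general residual curves for $(g+1,k+1)$, and the space of maps to $\PP^{N-1}$ is smooth there.

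By \cite[Theorem 3.11]{BV}, the general residual curve $C'\subseteq\PP^6$ for $(15,9)$ lies on exactly four quadrics, which cut out a smooth surface $S$. Let $I$ be the net of those quadrics containing a general secant line. We claim that, for every weighted basis,
$$v_1\leq[14],\quad v_1\leq[23],\quad v_2\leq[25],\quad v_3\leq[36],\quad v_3\leq[17].$$

Suppose $v_a>[ij]$ with $i\leq j$. Then $a$ independent quadrics vanish on $\{x_1=\dots=x_{j-1}=0\}\cong\PP^{7-j}$, and there their differentials lie in $\langle dx_1,\dots,dx_{i-1}\rangle$. These differentials become dependent in codimension at most $\max\{0,i-a\}$. In the first four cases $7-j\geq\max\{0,i-a\}+4-a$, so $S$ would be singular.

In the last case the net would have a common vertex. The map $\PP^6\dashrightarrow\PP^3$ given by the four quadrics has zero differential at such a vertex, so only finitely many nets have one. But $I$ varies with the secant line, since the secant variety of $C'$ lies on no quadric. This proves the claim.

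We have excluded only closed conditions on a net and a flag, so the same bounds hold at the general point of $\H_{16,10}$. They give
$$\textstyle\sum v_a\leq\frac12([14]+[23])+[25]+\frac12([36]+[17]).$$
Since $(7X_i)=(30,88,90,78,59,33)$, condition (\ref{count}) holds with $\xi=\frac1{11}$. Then $\varepsilon/\tau=\frac7{16}<\epsilon_{16}$.

\subsection{The Hurwitz spaces $\H_{21,12}$, $\H_{18,11}$ and $\H_{17,10}$.}
Here we prove that the second Hilbert point is itself semistable. As in \cite{MS} and \cite{AFS}, we apply Kempf's theorem to curves with automorphisms.

For $r=9$ or $11$, choose six distinct points $p_a,q_a\in\mathbb C$, where $a=1,2,4$, and put $h_a=(z-p_a)/(z-q_a)$. The smooth curve $C$ given by $y^r=h_1h_2^2h_4^4$ has genus $2r-2$. For $0\neq j\in\mathbb Z/r$ set
$$x_j=\prod_a\frac{h_a^{\{aj/r\}}}{z-p_a}\;dz,$$
where $\{\cdot\}$ denotes the fractional part. The forms $x_j$ and $zx_j$ are a basis of $H^0(K_C)$. So the Petri map is bijective, and the $x_j$ are a basis of $H^0(L)$ with distinct characters under $\mathbb Z/r$.

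Up to a factor depending only on $i+j$, the product $x_ix_j$ is the product of those $h_a$ for which $\{ai/r\}+\{aj/r\}>1$. From this one reads off that the quadrics through $C$ are spanned by the differences $x_ix_{-i}-x_jx_{-j}$, together with the following relations and their counterparts under $j\mapsto-j$. For $r=9$:
$$x_1x_4=x_2x_3,\qquad x_{-1}x_2=x_{-3}x_4,\qquad x_{-1}x_3=x_{-2}x_4 .$$
For $r=11$:
\begin{gather*}
x_{-1}x_2=x_{-3}x_4=x_{-4}x_5,\quad x_{-1}x_3=x_{-2}x_4,\quad x_{-1}x_4=x_{-2}x_5,\\
x_3x_5=x_4^2,\quad x_1x_4=x_2x_3,\quad x_1x_5=x_2x_4,
\end{gather*}
and one relation, with all coefficients non-zero, among $x_1x_3$, $x_2^2$, $x_{-2}x_{-5}$ and $x_{-3}x_{-4}$. This makes $9$, respectively $20$ quadrics, so $\Sym^2H^0(L)\to H^0(L^2)$ is onto.

The points $p_a,q_a$ map to the coordinate points with indices $\pm j$, where $aj=1$. Attaching the line $l_a$ through them imposes exactly the condition that $x_jx_{-j}$ does not occur. The resulting space of quadrics $I$ is invariant under $\mathbb Z/r$, so by \cite{K} we need only test weights $\alpha_j$ on the basis $x_j$ (no longer ordered). The function $v(\alpha)=\sum v_a$ is concave and invariant under $j\mapsto-j$. It therefore suffices to prove $v(\alpha)\leq0$ when $\alpha_j=\alpha_{-j}$.

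For $(21,12)$ take $r=11$ and attach $l_1$. Choosing monomials from the relations in the order listed gives
$$\tfrac12v(\alpha)\leq[12]+[45]+[13]+[25]+[35]+[14]+[24]+\min\{[13],[34]\}+\Sigma,$$
where $\Sigma$ is the sum of any three of $\alpha_2,\dots,\alpha_5$. As $\alpha_1+\dots+\alpha_5=0$, this yields $\frac12v(\alpha)\leq-\alpha_j$ for each $j=1,\dots,5$. Hence $v(\alpha)\leq0$.

For $r=9$, the three displayed binomials contribute $-\rho$ to $\frac12v(\alpha)$, where $\rho=\sum_{j=2}^4|\alpha_1+\alpha_j|$. Note that $\rho\geq2|\alpha_i|$ for all $i$. For $(18,11)$ attach $l_1$ and $l_4$. Then $\frac12v(\alpha)\leq-\rho+\alpha_3\leq0$. Both here and for $(21,12)$, Proposition \ref{criterion} applies with $n=2$ and $\xi=0$, since $\varepsilon=0<\tau$.

For $(17,10)$ one has $2\Lambda_2=14\lambda-2\delta+2\theta-2\beta$. By Proposition \ref{canonical} with $p=2$, every invariant of $I$ gives a pluricanonical form on a smooth model. It remains to show that $\H_{17,10}$ maps generically finitely to $G(8,36)/\!/SL_8$.

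First, the general curve is a component of the base locus of its quadrics. Indeed, the general residual curve for $(16,9)$ is cut out by nine quadrics \cite{F1}. Fix a point $x$ on it and a quadric of the system singular at $x$. A general secant line does not lie on this quadric. So the eight quadrics containing the line still span the conormal space at $x$, and this is an open condition.

It is now enough to show that the general $I$ is polystable. Take $r=9$ and $q_a=-p_a$, and let $I_0$ be the space of quadrics through $C\cup l_1$. For symmetric weights we have
$$\tfrac12v(\alpha)\leq-\rho+\tfrac23(\alpha_2+\alpha_3+\alpha_4)\leq-\tfrac23\rho .$$
Thus an arbitrary diagonal $\alpha$ with $v(\alpha)\geq0$ satisfies $\alpha_{-j}=-\alpha_j$. It must then give equal weight to the two terms of each binomial, so it fixes $I_0$. By Luna's criterion \cite{Lu2}, the point $I_0$ is polystable.

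The nine quadrics through $C$ define a Segre threefold $\PP^1\times\PP^1\times\PP^1$, which is a component of the base locus of $I_0$. It follows that the connected stabilizer of $I_0$ is the $3$-dimensional torus $T$ of automorphisms of this threefold fixing both ends of $l_1$. The involution $z\mapsto-z$ lifts to $C\cup l_1$ and inverts $T$. The preimage of a Luna slice at $I_0$ in the space of maps is a smooth germ, invariant under this involution. So at its general point, the set of $T$-weights of the image vector in the slice is symmetric about $0$. Such a vector has a closed $T$-orbit, and by \cite{Lu1} the general $I$ is polystable.

Together with the known cases recalled in the introduction, this proves Theorem \ref{main1}. \qed

\subsection{The Hurwitz spaces $\H_{14,9}$ and $\H_{16,9}$.}
For $(14,9)$ we again have $2\Lambda_2=14\lambda-2\delta+2\theta-2\beta$. The determinant of $\Sym^2\E\to\pi_*\L^2$ is a non-zero section of $\Lambda_2$, regular in all standard models. Hence $\kappa(\H_{14,9})\geq0$.

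For $(16,9)$ the Petri determinant is a non-zero section of $\lambda+2\theta$, regular in every model, and
$$\tfrac25(8\Lambda_2-\Lambda_3)+\tfrac25(\lambda+2\theta)=14\lambda-2\delta+2\theta-2\beta .$$
We must estimate the poles of the syzygy determinant. Consider the Koszul complex
$$\mathcal K=\bigl[\textstyle\bigwedge^2\E\otimes\L\to\E\otimes\L^2\to\L^3\bigr]$$
in degrees $0,1,2$, with cohomology sheaves $\mathcal Z^0,\mathcal Z^1,\mathcal Z^2$, and the natural map $\psi\colon R^1\pi_*\mathcal Z^0\to\bigwedge^2\E\otimes\cV^\vee$. By \cite[Theorem 2.7]{F1}, the quadrics of the general curve have no linear syzygies. So $\pi_*\mathcal Z^0=\bigwedge^3\E$, and the source and target of $\psi$ both have rank $56$.

Let $s_1,s_2$ be a basis of $\cV$. The dual of $\psi$ sends $\gamma_1\otimes s_1+\gamma_2\otimes s_2$, with $\gamma_j\in\bigwedge^2\E^\vee$, to a homomorphism $\mathcal Z^0\to\omega_\pi$. At a point $x$ outside the base locus of $\E$, this homomorphism vanishes exactly when
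\begin{equation}\label{wedge}
\bigl(s_1(x)\gamma_1+s_2(x)\gamma_2\bigr)\wedge x=0 .
\end{equation}
Suppose (\ref{wedge}) holds along a curve which spans at least a $\PP^3$ and on which $s_1,s_2$ are independent. Then $\gamma_1=\gamma_2=0$, because a pencil of decomposable bivectors sweeps out only a plane.

In particular $\psi$ is generically bijective. This trivializes the generic fibre of
$$\mathsf s:=-\det R\pi_*\mathcal K+\det\textstyle\bigwedge^3\E-\det\bigl(\bigwedge^2\E\otimes\cV^\vee\bigr)=8\mathsf d_2-\mathsf d_3-28\mathsf e-8\det\E$$
by a section $\varsigma$. Note that $\mathsf s\leq8\Lambda_2-\Lambda_3$. If the base locus of $\E$ is finite, then $\operatorname{length}\mathcal Z^1\geq\operatorname{length}\mathcal Z^2$, by Serre's non-negativity of the partial Euler characteristics of Koszul complexes. In that case
\begin{equation}\label{loss}
\ord\varsigma\geq-\operatorname{length}\operatorname{coker}\psi .
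\end{equation}
We go through the standard models, with $p=2$.

If the central fibre is irreducible, then $\psi$ is onto by (\ref{wedge}), and $\varsigma$ is regular. The same holds in the exceptional case. There, by Lemma \ref{general}, the sections of $\L$ on the central fibre restrict isomorphically to the $8$-dimensional space $H^0(K_{C_1}-\Phi_1)$, and the node, being general on $C_1$, is not a base point.

In a midpoint model we may assume $r_1\geq4$. By Lemma \ref{general}, $h^0(\L|_{C_j})=r_j$, and the nodes with $\mu_e$ even impose independent conditions on each side. Thus $\L$ has exactly $8$ sections on the central fibre, and $\E$ maps onto both $H^0(\L|_{C_j})$. The module $\cV$ has a basis such that $s_j$ is non-zero on $C_j$ and vanishes to order $\frac12$ along the other tail. Applying (\ref{wedge}) to $s_1$ and $t^{-1/2}s_2$ on $C_1$ shows that $t^{1/2}$ kills $\operatorname{coker}\psi$. Applying it on both tails shows that this cokernel has at most $7$ generators. Its length is therefore at most $\frac72$.

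If $\mu\neq(1)$, then $h^0(G_1+x_e)=1$ for all $e$, so no bridge lies in the base locus. By (\ref{Wbound}) and (\ref{loss}), we get $w\geq\frac{11}4-\frac25\cdot\frac72>1$.

If $\mu=(1)$, then $W=5$. On a regular model let $\L'=\L(-Y)$, where $Y$ is the divisorial base locus, which is supported on the rational chain. This changes neither $\E$ nor $\cV$. The node is a simple base point on each $C_j$. Hence $Y$ is concave on each half of the edge with outer slopes at most $1$, so $Y\leq\frac12$, and the nef bundle $\L'$ has degree at most $3$ on the chain. By Riemann--Roch, $\mathsf s(\L')-\mathsf s(\L)=\frac52(\L+\L')\cdot Y\leq5$. Applying (\ref{loss}) to $\L'$ gives $w\geq5-\frac25(5+\frac72)>1$.

Theorem \ref{extension} now shows that $\kappa(\H_{16,9})\geq0$.

Finally, consider the surface $S\supseteq C'$ of Subsection 2.3. Farkas and Verra \cite{FV2} show that $|C'|$ defines a finite map $S\to\PP^2$, and that gluing two of the nine base points of a general pencil in $|C'|$ gives a family $\Gamma$ of stable curves of genus $16$ without separating nodes, with $\lambda=22$ and $\delta=143$. The sum $\cA$ of the nine exceptional sections lifts $\Gamma$ to the smooth stack of finite degree $9$ covers with such a source. These lifts sweep out its boundary divisor $D_0$, which is irreducible \cite{F4}. Since $\Gamma\cdot D_0>0$, the curve $\Gamma$ meets every effective divisor non-negatively.

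On this stack $K=14\lambda-2\delta+2\theta$, and $2\theta=\cA\cdot\omega-\frac{15}9\cA^2-2\lambda$. From $\cA\cdot\omega=7$ and $\cA^2=-9$ we get $\Gamma\cdot K=308-286-22=0$. As $\Gamma\cdot\lambda>0$, no class $K-\epsilon\lambda$ with $\epsilon>0$ is effective. Hence $\H_{16,9}$ is not of general type, which completes the proof of Theorem \ref{main2}. \qed

\end{document}
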